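# Stability of a repulsive point charge for the Vlasov–Poisson system: a proof by characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Pausader, Widmayer and Yang on the stability of a point charge in a small collisionless gas, for noncompactly supported data without symmetry. A virial estimate in a suitable frame describes every characteristic, and Gronwall's lemma controls the linearized flow along it. The continuity equation then gives optimal decay and convergence of the field, and the solution is obtained by one contraction on the whole time axis. We recover the moment and derivative bounds of the original theorem and improve its rates of convergence.

## 1. Introduction

A gas with phase space density $\mu^2$ and a point charge with position $\mathcal X$ and velocity $\mathcal V$ in $\mathbb R^3$ interact according to
$$
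\begin{gathered}
\Big(\partial_t+v\cdot\nabla_x+\frac q2\frac{x-\mathcal X}{|x-\mathcal X|^3}\cdot\nabla_v+Q\nabla\phi\cdot\nabla_v\Big)\mu=0,\qquad \Delta\phi=\int\mu^2dv,\\
\dot{\mathcal X}=\mathcal V,\qquad \dot{\mathcal V}=\mathcal Q\nabla\phi(t,\mathcal X).
\end{gathered}\tag{1.1}
$$
Here $q>0$, so the charge repels the gas. The signs of $Q$ and $\mathcal Q$ will play no role. Pausader, Widmayer and Yang [PWY] showed that a small gas disperses and undergoes modified scattering. Our purpose is to prove their theorem by a more elementary argument.

### 1.1. Main result

Set $\mathcal P=(\mathbb R^3\setminus\{0\})\times\mathbb R^3$ and
$$\tau=1+t,\qquad \ell=\ln(2+t),\qquad M(y,v)=1+|y|+|v|^2+\frac q{|y|},\qquad E(t,y)=\nabla\phi(t,\mathcal X(t)+y).$$
For a *solution* we require that $\mu$ be $C^1$ away from the charge, and that $E$ be continuous and bounded on bounded time intervals. We first state the result in Cartesian variables. The formulation of [PWY] is Theorem 6.1.

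**Theorem 1.1.** *Let $\varepsilon$ be sufficiently small and let $\mu_0\in C^1(\mathcal P)$ satisfy*
$$M^{15}|\mu_0|+M^{-1}|\nabla\mu_0|\le\varepsilon.\tag{1.2}$$
*For any $(\mathcal X_0,\mathcal V_0)$, (1.1) has a unique global solution with $(\mathcal X,\mathcal V)(0)=(\mathcal X_0,\mathcal V_0)$ and $\mu(0,\mathcal X_0+y,\mathcal V_0+v)=\mu_0(y,v)$. There are $E^\infty,\mathcal X_\infty,\mathcal V_\infty$ such that*
$$(\tau+|y|)^2|E|+(\tau+|y|)^3|\nabla E|\lesssim\varepsilon^2,\qquad \langle\mathbf a\rangle^2|t^2E(t,t\mathbf a)-E^\infty(\mathbf a)|\lesssim\varepsilon^2\tau^{-1}\ell^5,\tag{1.3}$$
*and, for $t\ge1$,*
$$
\begin{aligned}
\mathcal X&=\mathcal X_\infty+t\mathcal V_\infty-\mathcal QE^\infty(0)\ln t+O(\varepsilon^2t^{-1}\ell^5),\\
\mathcal V&=\mathcal V_\infty-t^{-1}\mathcal QE^\infty(0)+O(\varepsilon^2t^{-2}\ell^5).
\end{aligned}\tag{1.4}
$$
*Moreover, $\mu(t,\mathbf Y,\mathbf W)$ converges to a profile $\gamma_\infty(\vartheta,\mathbf a)$ in $L^2\cap L^\infty$, along trajectories $(\mathbf Y,\mathbf W)(t,\vartheta,\mathbf a)$ which satisfy, for fixed $\vartheta$ and $\mathbf a\neq0$,*
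$$
\begin{aligned}
\mathbf Y&=t(\mathcal V_\infty+\mathbf a)-\Big(\frac{q\,\mathbf a}{2|\mathbf a|^3}+QE^\infty(\mathbf a)\Big)\ln t+O(1),\\
\mathbf W&=\mathcal V_\infty+\mathbf a-\frac{q\,\mathbf a}{2t|\mathbf a|^3}+O(t^{-2}\ln t).
\end{aligned}\tag{1.5}
$$

#### Prior work

Near vacuum, global solutions were constructed along characteristics in [BD], and modified scattering was established in [CK, IPWW, FOPW]. For global solutions with a repulsive point charge, see [MMP, DMS]. Their asymptotics were found for radial data in [PW] and in general in [PWY], by rewriting the equation in action-angle variables. That method has since been applied to radial attractive and relativistic problems [KW, Br]. We know of no other proof of the theorem of [PWY].

Several ingredients below are borrowed:

- The variables $(x/t,x-tv)$ and the use of the continuity equation in them come from [FOPW].
- Pointwise energy and virial estimates near the charge appear in [MMP] and [PWY].
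- Lemma 3.2 is of a type familiar in classical long-range scattering [DG].
- The coordinates of Section 2, the two velocity frames, and the distinctions in Section 5.3 (past or future variables, bounded or growing derivatives) are due to [PWY].

### 1.2. The method

We interpolate between the frame moving with the charge and the frame of its final velocity. In the resulting frame the Kepler energy of *every* particle stays within a factor $1+O(\delta)$ of its initial value, where $\delta$ bounds the field. The distance to the charge is then comparable to the distance along a hyperbola. This controls $y-\tau v$ and $(\tau\nabla_y+\nabla_v)\mu$ up to one logarithm.

These logarithms are harmless, because the time derivative of the rescaled density carries a factor $\tau^{-2}$. Optimal decay and convergence of the field therefore come from the same estimate.

Existence, uniqueness, (1.3) and (1.4) use no action-angle variables. For the remaining statements, closed formulas and homogeneity replace the generating functions and the tables of Poisson brackets in [PWY]. No bulk region or effective field is needed.

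### 1.3. Organization of the paper

Section 2 records the geometry of the Kepler flow. Sections 3 and 4 estimate the characteristics and the field. Section 5 constructs the solution and propagates moments and derivatives, and Section 6 derives the asymptotics. Sections 3, 4 and 5.1 are independent of Section 2.

**Notation.** We write $r=|y|$ and $\langle z\rangle=(4+|z|^2)^{1/2}$. Constants may depend on $q,Q,\mathcal Q$ and on the order $m$ of the moments. We fix $\delta$ small, and then take $\varepsilon$ small in terms of $\delta$.

### 1.4. Reduction to an equation for the gas

From now on $\mu$ is written in terms of the position $y$ and velocity $v$ relative to the charge. Then (1.1) becomes
$$\partial_t\mu+v\cdot\nabla_y\mu+F\cdot\nabla_v\mu=0,\qquad F=\frac q2\frac y{r^3}+QE(t,y)-\mathcal QE(t,0),\tag{1.6}$$
with $E=\nabla\Delta^{-1}\int\mu^2dv$. The motion of the charge is recovered from $\dot{\mathcal V}=\mathcal QE(t,0)$. We also use
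$$\mathcal W(t)=-\mathcal Q\int_t^\infty E(s,0)\,ds=\mathcal V(t)-\mathcal V_\infty,\qquad w=v+\mathcal W,\qquad \nu(t,y,w)=\mu(t,y,v).$$
The two parts of [PWY, Theorem 6.1] prescribe the data in different frames. We treat both at once:
$$\text{(I)}\quad\mu(0)=\mu_0,\qquad\qquad\text{(II)}\quad\nu(0)=\mu_0.$$

## 2. The Kepler flow

For $(y,w)\in\mathcal P$ let
$$a=(|w|^2+q/r)^{1/2},\qquad \xi=q/a,\qquad L=y\times w,\qquad\lambda=|L|.$$
Note that $|w|<a$ and $ra^2\ge q$.

### 2.1. Action-angle variables

We use the classical solution of $\ddot y=\frac q2y/r^3$ [LL, §15]. With $e=(1+4a^2\lambda^2/q^2)^{1/2}$ and orthonormal $\mathbf i,\mathbf j$ such that $L=\lambda\,\mathbf i\times\mathbf j$, every orbit has the form
$$y=\frac q{2a^2}\big[(e+\cosh s)\mathbf i+\sqrt{e^2-1}\,\sinh s\,\mathbf j\big],\qquad r=\frac q{2a^2}(1+e\cosh s),\qquad\dot s=\frac ar.$$
Its velocity tends to $\mathbf a=au$ as $t\to\infty$, where $u=(\mathbf i+\sqrt{e^2-1}\,\mathbf j)/e$. Put $P=e\exp(s)$ and $\mathbf e=e\mathbf i=u+\frac2q\mathbf a\times L$, so that $u\cdot\mathbf e=1$. Then
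$$
\begin{gathered}
y=\frac q{4a^2}\Big[\Big(P-\frac{e^2}P\Big)u+2\Big(1+\frac1P\Big)\mathbf e\Big],\qquad r=\frac q{4a^2}\Big(P+2+\frac{e^2}P\Big),\\
w=\mathbf a-\frac q{2ar}\Big(u+\frac{\mathbf e}P\Big).
\end{gathered}\tag{2.1}
$$
Define
$$\eta=\frac14\Big(P-\frac{e^2}P\Big)+\frac12\ln P,\qquad\vartheta=\frac{q\eta}{a^2}u+\frac1a\,u\times L.\tag{2.2}$$
By (2.1), the nonzero vector $b=w+ay/r$ equals $\frac q{2ar}(Pu+\mathbf e)$. This gives the closed formulas
$$P=\frac rq|b|^2,\qquad\mathbf a=w+\frac bP,\qquad\eta=\frac aq\,y\cdot w+\frac12\ln P.\tag{2.3}$$
From the formula for $r$ and from $2\eta=e\sinh s+s+\ln e$ we also obtain
$$P^{\pm1}\le4ra^2/q,\qquad|\eta|\lesssim ra^2\lesssim\langle\eta\rangle+a\lambda.\tag{2.4}$$

**Lemma 2.1.** *The map $(y,w)\mapsto(\vartheta,\mathbf a)$ is a canonical diffeomorphism of $\mathcal P$ onto $\mathbb R^3\times(\mathbb R^3\setminus\{0\})$. It conjugates the Kepler flow to $(\vartheta,\mathbf a)\mapsto(\vartheta+t\mathbf a,\mathbf a)$. Its inverse is*
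$$\mathbf X=\vartheta+\frac q{2a^2}\Big[(1-\ln P)u+\frac{\mathbf e}P\Big],\qquad\mathbf V=\mathbf a-\frac q{2ar}\Big(u+\frac{\mathbf e}P\Big).\tag{2.5}$$

*Proof.* The map is smooth by (2.3). A pair $(\vartheta,\mathbf a)$ determines $L=\vartheta\times\mathbf a$, hence an orbit. It also determines $\eta=a\,\vartheta\cdot\mathbf a/q$, hence $P$, smoothly, by monotonicity in (2.2). Now (2.1) gives (2.5). Along an orbit $\dot\eta=a^3/q$, so $\dot\vartheta=\mathbf a$.

Evaluate (2.5) at $(\vartheta+t\mathbf a,\mathbf a)$ and let $t\to\infty$. In $C^1_{\rm loc}$ we have $P=4ta^3/q+O(\ln t)$, and so
$$\mathbf V=\mathbf a+O(1/t),\qquad\mathbf X-t\mathbf V=\vartheta+\varphi_t(a)u+O(t^{-1}\ln t),$$
where $\varphi_t(a)=\frac q{2a^2}(2-\ln(4ta^3/q))$. The field $\varphi_t(a)u$ is a gradient in $\mathbf a$. Hence the pullback of $dy\wedge dw=d(y-tw)\wedge dw$ tends to $d\vartheta\wedge d\mathbf a$. This pullback does not depend on $t$, because the Kepler flow is canonical. ∎

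These are the coordinates of [PWY, Section 2]. In both constructions $\mathbf a$ is the asymptotic velocity, $\vartheta\times\mathbf a=L$, $\dot\eta=a^3/q$, and $\eta=\frac12\ln e$ at periapsis. These properties determine the map.

### 2.2. Bounds on derivatives

Write $\mathbf a_+=\mathbf a$ and $\eta_+=\eta$. The past variables are $\mathbf a_-(y,w)=-\mathbf a(y,-w)$ and $\eta_-(y,w)=-\eta(y,-w)$. The functions $\mathbf a_\pm$, $L$ and $\eta_\pm-ta^3/q$ are constant along Kepler orbits.

For a tangent vector $Z=(J,K)$ and a time $t\geq 0$, set
$$N=\frac{|J|}r+\frac{|K|}a,\qquad G_\pm=\frac{|d\mathbf a_\pm(Z)|}a,\qquad U_\pm=a|dL(Z)|+\big|d(\eta_\pm-ta^3/q)(Z)\big|.$$
Let $\mathcal O_\pm=\{\pm y\cdot w\ge-ar/2\}$. We write $g\in S(\Lambda)$ if $|\partial_y^\beta\partial_w^{\beta'}g|\lesssim\Lambda r^{-|\beta|}a^{-|\beta'|}$ for $|\beta|+|\beta'|\le2$.

**Lemma 2.2.**

1. *On $\mathcal O_+$, $P\sim ra^2$. On $\mathcal O_\pm$, we have $\mathbf a_\pm\in S(a)$, $aL,\eta_\pm\in S(ra^2)$, and*
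$$N\lesssim\Big(1+\frac{ta}r\Big)G_\pm+\frac{U_\pm}{ra^2}.\tag{2.6}$$
2. *On all of $\mathcal P$, $G_++U_+\sim G_-+U_-$.*
3. *On all of $\mathcal P$, $|\mathbf a-w|\le2a/P$ and $|d\mathbf a(Z)-K|\lesssim aN/P$.*

*Proof.* Since $q/r\le a^2$, both $a$ and $b$ lie in $S(a)$. Assertion (3) follows from $\mathbf a-w=qb/(r|b|^2)$ and $|b|\le 2a$.

Time reversal replaces $P$ by $e^2/P$ and preserves $\mathbf e$. Letting $P\to0$ in (2.1) identifies $\mathbf a_-$. Thus
$$\mathbf a_-=\mathbf a-\frac{2a\mathbf e}{e^2},\qquad\eta_-=\eta-\ln e,\qquad\mathbf e=\pm\frac{\mathbf a_\pm}a+\frac2q\,\mathbf a_\pm\times L.$$
The last identity gives $|d\mathbf e|\lesssim eG_\pm+a|dL|$, and the first two then give (2).

By time reversal it suffices to prove (1) on $\mathcal O_+$. There $a/2\le|b|\le2a$, so (2.3) gives $P\sim ra^2$ and the symbol bounds. The formula for $r$ in (2.1) gives $1\le e\lesssim P$.

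Put $\Sigma=PG_++a|dL|+|d\eta|$. Then $|d\mathbf e|\lesssim\Sigma$, and differentiating (2.2) gives $|dP|\lesssim\Sigma$. By (2.1), $a^2y/P$ and $w/a$ are smooth functions of the bounded quantities $u$, $\mathbf e/P$ and $1/P$. The differentials of these quantities, and of $\ln a$ and $\ln P$, are $O(\Sigma/P)$. Hence $N\lesssim\Sigma/P$. This implies (2.6), since $|d(ta^3)|\le3ta^3G_+$. ∎

## 3. Kinematics in a prescribed field

Write $\bar E(t,p)=\tau^2E(t,\tau p)$ and
$$\|\bar E\|_X=\sup_p\big(\langle p\rangle^2|\bar E|+\langle p\rangle^3|\nabla\bar E|\big)+[\nabla\bar E]_{C^{1/2}}.$$
A continuous field $E$ is *admissible* if $\sup_t\|\bar E(t)\|_X\le\delta$. In that case $\nabla E$ is jointly continuous, by interpolation, and
$$|E|+(\tau+r)|\nabla E|\lesssim\delta(\tau+r)^{-2},\qquad|\mathcal W|+\tau|\dot{\mathcal W}|\lesssim\delta\tau^{-1}.$$
In this section $E$ is any admissible field, and $(y,v)(t)$ solves $\dot y=v$, $\dot v=F$.

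### 3.1. An interpolated frame

Let $\chi(t,y)$ be a fixed smooth function of $r/(c\tau)$, equal to $1$ for $r\le c\tau$ and to $0$ for $r\ge2c\tau$. Here $c\in\{1/5,21\}$, and the choice matters only in Section 5.3. The velocity $\omega=w-\chi\mathcal W$ equals $v$ near the charge and $w$ far from it. It satisfies
$$\dot y=\omega+R_1,\qquad\dot\omega=\frac q2\frac y{r^3}+R_2,$$
where
$$R_1=-(1-\chi)\mathcal W,\qquad R_2=QE-\chi\dot{\mathcal W}-\big(\partial_t\chi+(\omega+R_1)\cdot\nabla\chi\big)\mathcal W.$$
With $a=(|\omega|^2+q/r)^{1/2}$, direct inspection gives
$$\frac{|R_1|+r|\nabla R_1|}r+\frac{|R_2|+r|\nabla_yR_2|+a|\nabla_\omega R_2|}a\lesssim\delta h,\qquad h:=\frac1{a(\tau+r)^2}+\frac{\mathbf 1_{r\ge c\tau}}{r\tau}.\tag{3.1}$$
Since $a^{-1}\lesssim r^{1/2}$, we have $h\lesssim\tau^{-3/2}$.

**Lemma 3.1.** *Characteristics are global. For each of them, with $\alpha=a(0)$, there is a time $t_*\ge0$ such that, with $r_*=r(t_*)$:*

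1. *$a=(1+O(\delta))\alpha$ and $|w-\omega|\lesssim\delta\alpha$;*
2. *$r\sim r_*+\alpha|t-t_*|$ and $r_*\gtrsim\alpha^{-2}$;*
3. *$y\cdot\omega\le0$ for $t<t_*$, and $y\cdot\omega\ge-C\delta ar$ for $t\ge t_*$.*

*Proof.* We have $\frac d{dt}a^2=2\omega\cdot R_2-q\,y\cdot R_1/r^3=O(\delta ha^2)$, and $h$ is integrable. This controls $a$. It also bounds the speed and keeps $r\ge q/a^2$ away from zero, in both time directions, so characteristics are global. On the support of $\chi$ we have $\tau^{-1}\lesssim r^{-1/2}\lesssim a$, which completes (1).

By Young's inequality, $arh\le r^{-1}+a\tau^{-1}\lesssim a^2+a^{-1}\tau^{-3}$. Hence
$$\frac d{dt}(y\cdot\omega)=|\omega|^2+\frac q{2r}+O(\delta arh)\ge\frac{\alpha^2}4-\frac{C\delta}{\alpha\tau^3}.$$
Let $t_*$ be the first time at which $y\cdot\omega\ge0$. Integrating from $t_*$ gives
$$\pm\,y\cdot\omega\ge\frac{\alpha^2}4|t-t_*|-\frac{C\delta}\alpha\qquad\text{for }\pm(t-t_*)>0.$$
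Since $|y\cdot\omega|\le ar$ and $\alpha^{-1}\lesssim ar$, this proves (3) and $r\gtrsim\alpha|t-t_*|+\alpha^{-2}$.

Finally, $|\dot r|\lesssim\alpha+\tau^{-1}\lesssim\alpha+\alpha^{-2}\tau^{-3}$. Thus $|r-r_*|\lesssim\alpha|t-t_*|+\alpha^{-2}$, and (2) follows. ∎

The flow is therefore a volume preserving $C^1$ diffeomorphism of $\mathcal P$. Part (2) implies
$$
\begin{gathered}
\int_0^\infty\frac{dt}{r^2}\lesssim\alpha,\qquad\int_0^\infty\frac{dt}{r^{3/2}}\lesssim1,\qquad\int_0^\infty\frac{dt}{(1+r)^2}\lesssim\frac1\alpha,\\
\int_0^t\frac{ds}r\lesssim\frac{\ln(2+\alpha^3t)}\alpha.
\end{gathered}\tag{3.2}
$$
From now on, along a characteristic, $M$ denotes the weight of its *initial* point, and $r_0=r(0)$. Then
$$\alpha t_*\lesssim r_0,\qquad r_0+\alpha^2+\alpha^{-2}\lesssim M,\qquad r+\alpha\tau\sim r_0+\alpha\tau.\tag{3.3}$$

### 3.2. The linearized flow

**Lemma 3.2.** *Along each characteristic, $r\lesssim M\tau$ and $|y-\tau v|\lesssim M\ell$. Let $g$ be the transport by the flow of $g_0\in C^1(\mathcal P)$, and put $(J,K)=(\nabla_vg,-\nabla_yg)$ and $N=|J|/r+|K|/\alpha$. Then*
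$$N+|K|+\ell^{-1}|J-\tau K|\lesssim M^3|\nabla g_0|,$$
*where $\nabla g_0$ is evaluated at the initial point.*

*Proof.* The bound on $r$ follows from (3.3). Since $\tau\lesssim1+t_*+r/\alpha$, (3.2) and (3.3) give
$$\int_0^t\frac\tau{r^2}\,ds\lesssim(1+t_*)\alpha+\alpha^{-2}\ln(2+\alpha^3t)\lesssim M\ell.\tag{3.4}$$
As $\frac d{dt}(y-\tau v)=-\tau F$ and $|F|\lesssim r^{-2}+\tau^{-2}$, this bounds $y-\tau v$.

The gradient of $g$ solves the adjoint linearized equation
$$\dot J=K,\qquad\dot K=(DF)^TJ,\qquad|DF|\lesssim r^{-3}.\tag{3.5}$$
Put $\varrho=r_*+\alpha|t-t_*|$ and $B=|J-(t-t_*)K|+\varrho|K|/\alpha$, so that $B\sim rN$. By (3.5),
$$\dot B\le\Big(\frac C{\alpha\varrho^2}+\frac{\max(\dot\varrho,0)}\varrho\Big)B.$$
The first coefficient has bounded integral, so $B(t)\lesssim B(0)\varrho/r_*$. Thus
$$N\lesssim\alpha^2B(0)\lesssim M^{3/2}|\nabla g_0|.$$
To conclude, use $|K|\le\alpha N$, and integrate $|\frac d{dt}(J-\tau K)|\lesssim\tau r^{-2}N$ by means of (3.4). ∎

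## 4. Bounds on the density and the field

Use the variables $p=y/\tau$ and $\zeta=y-\tau v$. For a transported function $g$, define the rescaled density
$$\bar\rho(t,p)=\tau^3\int g(t,\tau p,v)\,dv=\int g\,d\zeta.$$

**Lemma 4.1.** *Let $E$ be admissible and $n\in\{2,4\}$. If $|g_0|+|\nabla g_0|\le M^{-8-n}$, then*
$$|\bar\rho|+\ell^{-4}|\nabla\bar\rho|+\tau^2\ell^{-5}|\partial_t\bar\rho|\lesssim\langle p\rangle^{-n}.$$

*Proof.* In the new variables the transport equation reads
$$\partial_tg=\tau^{-2}\zeta\cdot\nabla_pg+\tau F(t,\tau p)\cdot\nabla_\zeta g,$$
where $\nabla_pg=J-\tau K$ and $\nabla_\zeta g=-J/\tau$. Lemma 3.2 gives
$$\langle p\rangle+|\zeta|/\ell\lesssim M,\qquad\ell^{-1}|\nabla_pg|+|\nabla_\zeta g|\lesssim M^{-5-n}.$$
In particular $\int M^{-4-n}d\zeta\lesssim\ell^3\langle p\rangle^{-n}$.

For $p\ne0$ these bounds justify differentiation under the integral, and the force term integrates to zero. Therefore
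$$\nabla\bar\rho=\int\nabla_pg\,d\zeta=O(\ell^4\langle p\rangle^{-n}),\qquad\partial_t\bar\rho=\tau^{-2}\int\zeta\cdot\nabla_pg\,d\zeta=O(\tau^{-2}\ell^5\langle p\rangle^{-n}).$$
The second bound is integrable in time, and $|\bar\rho(0,p)|\lesssim\langle p\rangle^{-n}$. This bounds $\bar\rho$ itself. The function $\bar\rho$ extends to $p=0$ by Lipschitz continuity. ∎

Given an admissible $E$, solve the linear equation (1.6) with initial condition (I) or (II). Let $\mathcal TE$ be the field generated by the resulting $\mu^2$.

**Proposition 4.2.** *Assume (1.2). Then $\|\overline{\mathcal TE}(t)\|_X\lesssim\varepsilon^2$. Moreover, there is $E^\infty$ with $\|E^\infty\|_X\lesssim\varepsilon^2$ and*
$$\langle p\rangle^2|\overline{\mathcal TE}(t,p)-E^\infty(p)|\lesssim\varepsilon^2\tau^{-1}\ell^5.\tag{4.1}$$

*Proof.* A bounded shift in velocity changes $M$ by a bounded factor. So in both cases $f=\mu^2$ satisfies $|f|+|\nabla f|\lesssim\varepsilon^2M^{-14}$ at $t=0$. We apply Lemma 4.1 with $n=4$.

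For $0<|z|\le1$, compare $\bar\rho(t)$ with $\bar\rho(s)$ at $s=\min(t,1/|z|)$, and use the gradient bound at time $s$. This gives, uniformly in $t$,
$$|\bar\rho(t,p+z)-\bar\rho(t,p)|\lesssim\varepsilon^2\langle p\rangle^{-4}|z|\ln^5(2+1/|z|)\lesssim\varepsilon^2\langle p\rangle^{-4}|z|^{1/2}.$$

We have $\overline{\mathcal TE}=\nabla\Delta^{-1}\bar\rho$. Fix $p$ and split $\bar\rho$ with a cutoff supported in $B(p,2)$ and equal to $1$ on $B(p,1)$. For the near part we use the Schauder estimate $\|\nabla\Delta^{-1}\rho\|_{C^{1,1/2}(B(p,1))}\lesssim\|\rho\|_{C^{1/2}}$, valid for $\rho$ supported in $B(p,2)$ [GT, Chapter 4]. This part contributes $O(\varepsilon^2\langle p\rangle^{-4})$. On $B(p,1/2)$, the field of the remainder has derivatives of order $k\le2$ bounded by
$$C\varepsilon^2\int\langle p-p'\rangle^{-2-k}\langle p'\rangle^{-4}dp'\lesssim\varepsilon^2\langle p\rangle^{-2-k}.$$
This proves the bound in $X$.

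Finally, $\langle p\rangle^4\bar\rho$ converges uniformly at the rate $\varepsilon^2\tau^{-1}\ell^5$. Convolution with the Coulomb kernel gives (4.1). ∎

## 5. Nonlinear analysis

### 5.1. Existence and uniqueness

**Proposition 5.1.** *Under (1.2), problems (I) and (II) have global solutions with admissible fields. The solution of (I) is unique. The solution of (II) is unique among those with $|\mathcal W(0)|\le1$.*

*Proof.* The admissible fields form a convex set which is complete for the distance $d(E,E')=\sup_{t,y}\tau^{3/2}|E-E'|$. By Proposition 4.2, $\mathcal T$ maps this set into itself.

*Contraction.* Let $E_\theta=E+\theta(E'-E)$ for $0\le\theta\le1$, let $f=\mu^2$ be the corresponding density, and write $d=d(E,E')$. The flow is $C^1$ in $\theta$. Along characteristics, Lemma 3.2 gives
$$\Big|\frac d{dt}\partial_\theta f\Big|=|\partial_\theta F\cdot\nabla_vf|\lesssim d\,\tau^{-3/2}\cdot\varepsilon^2M^{-11}\tau.$$
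At $t=0$, $\partial_\theta f$ vanishes in case (I) and is $O(d\varepsilon^2M^{-14})$ in case (II). Hence $|\partial_\theta f|\lesssim\varepsilon^2d\,\tau^{1/2}g$, where $g$ is the transport of $g_0=M^{-11}$ by the same flow.

Since $|\nabla g_0|\lesssim M^{-10}$, Lemma 4.1 applies to $g$ with $n=2$. The rescaled densities at $\theta=0$ and $\theta=1$ thus differ by $O(\varepsilon^2d\,\tau^{1/2}\langle p\rangle^{-2})$. Convolving with $|p|^{-2}$, we obtain $d(\mathcal TE,\mathcal TE')\lesssim\varepsilon^2d$. So $\mathcal T$ has a unique fixed point, which gives a solution.

*Uniqueness for (I).* Let $f'=\mu'^2$ and $E'$ belong to another solution on $[0,T]$. Its characteristics exist by Peano's theorem. Along them, as along ours, the derivative of $(|v|^2+q/r)^{1/2}$ is bounded. Hence $M(y(t),v(t))$ changes by a bounded factor on $[0,T]$.

In this paragraph we evaluate $M$ at the current point. Along the characteristics of $E'$,
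$$\Big|\frac d{dt}(f-f')\Big|=|(F'-F)\cdot\nabla_vf|\lesssim_T\|E-E'\|_\infty M^{-11}.$$
It follows that
$$\|(E-E')(t)\|_\infty\lesssim\|M^{11}(f-f')(t)\|_\infty\lesssim_T\int_0^t\|E-E'\|_\infty\,ds.$$
Therefore $E=E'$ and $\mu=\mu'$.

*Uniqueness for (II).* A solution with $|\mathcal W(0)|\le1$ solves (I) for the datum $\mu_0(y,v+\mathcal W(0))$, which satisfies (1.2) with $C\varepsilon$ in place of $\varepsilon$. Its field is therefore admissible, and is the fixed point for (II). ∎

### 5.2. Propagation of moments

The unknown of [PWY] is
$$\gamma(t,\vartheta,\mathbf a)=\nu\big(t,\mathbf X(\vartheta+t\mathbf a,\mathbf a),\mathbf V(\vartheta+t\mathbf a,\mathbf a)\big).$$
We define $\gamma'$ in the same way from $\mu$, and put $\gamma_0=\mu_0\circ(\mathbf X,\mathbf V)$. Under this change of variables, the functions $\xi,u,L,\eta$ of $(\vartheta,\mathbf a)$ become the functions $\xi,u,L$ and $\eta_t:=\eta-ta^3/q$ of $(y,w)$.

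With the Poisson bracket in $(\vartheta,\mathbf a)$, let
$$\mathcal D[\gamma]=\frac{1+\xi}{\xi^2}|\{\xi,\gamma\}|+\frac{\xi^2}{1+\xi}|\{\eta,\gamma\}|+|\{u,\gamma\}|+\frac\xi{1+\xi}|\{L,\gamma\}|.$$
The hypotheses of [PWY] are, for some $m\ge30$ and for $j\in\{2,\infty\}$,
$$\|\langle a\rangle^{2m}\gamma_0\|_{L^j}+\|\langle\xi\rangle^{2m}\gamma_0\|_{L^j}+\|\langle\lambda\rangle^{2m}\gamma_0\|_{L^j}+\|\langle\eta\rangle^m\gamma_0\|_{L^\infty}\le\varepsilon,\tag{5.1}$$
$$\|(\xi^5+\xi^{-8})\mathcal D[\gamma_0]\|_{L^\infty}\lesssim\varepsilon.\tag{5.2}$$

By Lemma 2.1, the brackets in $\mathcal D[\gamma]$ are the differentials of $\xi,\eta_t,u,L$ applied to $Z=(\nabla_w\nu,-\nabla_y\nu)$. Since $G_+\sim|d\xi|/\xi+|du|$, we get
$$\langle a\rangle^{-2}(G_++U_+)\lesssim\mathcal D[\gamma]\lesssim\langle a\rangle G_++\langle\xi\rangle\langle a\rangle^{-2}U_+.\tag{5.3}$$

**Lemma 5.2.** *Conditions (5.1) and (5.2) imply (1.2), with $C\varepsilon$ in place of $\varepsilon$.*

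*Proof.* By (2.4),
$$M=1+r+a^2\lesssim M':=\langle a\rangle^4+\langle\xi\rangle^4+\langle\lambda\rangle^4+\langle\eta\rangle^2.$$
This gives $M^{15}|\mu_0|\lesssim\varepsilon$. Next, Lemma 2.2(1)–(2) at $t=0$ and (5.3) give $N\lesssim G_++U_+\lesssim\varepsilon$ on all of $\mathcal P$. Hence $|\nabla\mu_0|\lesssim\varepsilon(r+a)\lesssim\varepsilon M$. ∎

**Proposition 5.3.** *Under (5.1) and (5.2), the solution of (II) satisfies, for $j\in\{2,\infty\}$,*
$$
\begin{gathered}
\|\langle a\rangle^{2m}\gamma\|_{L^j}+\|\langle\xi\rangle^{2m}\gamma\|_{L^j}\le2\varepsilon,\\
\|\langle\lambda\rangle^{2m}\gamma\|_{L^j}\lesssim\varepsilon\ell^{2m},\qquad\|\langle\eta\rangle^m\gamma\|_{L^\infty}\lesssim\varepsilon\ell^m.
\end{gathered}\tag{5.4}
$$

*Proof.* Since $\gamma$ is transported by a volume preserving flow, it suffices to follow the weights along a characteristic. Here they are computed from $(y,w)$, and a subscript $0$ denotes an initial value.

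Lemma 3.1(1) gives $a=(1+O(\delta))a_0$, which proves the first bound. From $\dot y=w-\mathcal W$ and $\dot w=\frac q2y/r^3+QE$ we get $\dot L=Qy\times E-\mathcal W\times w$. Thus $\lambda\le\lambda_0+C\delta\langle a_0\rangle\ell$, which proves the second.

For the third, write $\eta_t=aS/q+\frac12\ln P$ with $S=y\cdot w-ta^2$. Then
$$\dot S=-\frac q{2r}-\mathcal W\cdot w+Qy\cdot E-t\Big(2Qw\cdot E+\frac{q\,y\cdot\mathcal W}{r^3}\Big)=O\Big(\frac1r+\frac{\langle\alpha\rangle}\tau+\frac1{r^2}\Big).$$
By (3.2), $a|S|\lesssim r_0a_0^2+\langle a_0\rangle^2\ell$. By (2.4) and (3.3), $|\ln P|$ obeys the same bound. Using (2.4) once more,
$$|\eta_t|\lesssim\langle\eta_0\rangle+\lambda_0^2+\langle a_0\rangle^2\ell,$$
and (5.1) completes the proof. ∎

### 5.3. Propagation of derivatives

As in [PWY], $\mathcal D(t)$ stands for $\mathcal D[\gamma]$ where $r\ge\langle t\rangle$, and for $\mathcal D[\gamma']$ where $r\le10\langle t\rangle$. On the overlap we bound both.

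**Proposition 5.4.** *Under (5.1) and (5.2), the solution of (II) satisfies $\|\mathcal D(t)\|_{L^\infty}\lesssim\varepsilon\ell^2$.*

*Proof.* The force $F$ is now a gradient. By (3.5), the vector $Z=(\nabla_w\nu,-\nabla_y\nu)$ is therefore transported by the linearized flow. Express $Z$ in the coordinates $(y,\omega)$, and form $N,G_\pm,U_\pm$ in these coordinates. By Lemma 3.1(1) we may replace the prefactors $a^{\pm1}$ in $G_\pm,U_\pm$ by $\alpha^{\pm1}$.

*Step 1: before or after $t_*$.* By Lemma 3.1(3), the characteristic lies in $\mathcal O_-$ before $t_*$ and in $\mathcal O_+$ afterwards. Work on one of these intervals, and omit the corresponding sign. By (3.3), the increasing function $\Lambda=\alpha^2(r_0+\alpha\tau)\gtrsim1$ is comparable to $a^2(r+a\tau)$.

If $g(t,y,\omega)\in S(\Lambda')$ is constant along Kepler orbits, then (3.1) gives
$$\Big|\frac d{dt}dg(Z)\Big|=\big|d(\nabla_yg\cdot R_1+\nabla_\omega g\cdot R_2)(Z)\big|\lesssim\delta\Lambda'hN.$$
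Apply this to $\mathbf a_\pm\in S(\alpha)$ and to $\alpha L,\ \eta_\pm-ta^3/q\in S(\Lambda)$. With (2.6), we find
$$|\dot G|+\frac{|\dot U|}\Lambda\lesssim\delta k\Big(G+\frac U\Lambda\Big),\qquad k=h\Big(1+\frac{\alpha\tau}r\Big).$$
The definition of $h$ gives
$$k\lesssim\tau^{-3/2}+\frac1{r\tau}+\frac\alpha{(1+r)^2},\qquad\Lambda k\lesssim\langle\alpha\rangle^2\Big(\frac\alpha r+\frac{\alpha^2}\tau\Big).$$
Since $(r\tau)^{-1}\le r^{-3/2}+\tau^{-3}$, (3.2) yields $\int_0^\infty k\lesssim1$ and $\int_0^t\Lambda k\lesssim\langle\alpha\rangle^4\ell$. By Gronwall's lemma, for $s\le t$ in the interval,
$$
\begin{aligned}
(G+U/\Lambda)(t)&\lesssim(G+U/\Lambda)(s),\\
U(t)&\lesssim U(s)+\langle\alpha\rangle^4\ell\,(G+U/\Lambda)(s).
\end{aligned}\tag{5.5}
$$

*Step 2: the initial values.* Let $I_0$ be the initial value of $G_++U_+$ in the coordinates $(y,w)$. By (5.2) and (5.3),
$$I_0\lesssim\varepsilon\langle\alpha\rangle^{-6}\langle1/\alpha\rangle^{-5}.$$
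We claim that, in the coordinates $(y,\omega)$ and with the sign of the first interval,
$$(G+U/\Lambda)(0)\lesssim I_0,\qquad U(0)\lesssim\langle\alpha\rangle^2I_0.$$
If $r_0>2c$, the two coordinate systems agree near the initial point, and Lemma 2.2(2) applies.

If $r_0\le2c$, then $\alpha\gtrsim1$, and the values of $N(0)$ in the two systems are comparable. As in Lemma 5.2, $N(0)\lesssim I_0$. The symbol bounds give $G\lesssim N$ and $U\lesssim r_0\alpha^2N$ at $t=0$, and the claim follows.

*Step 3: conclusion.* By (5.5) and Lemma 2.2(2), $G_++U_+\lesssim\langle\alpha\rangle^4\ell I_0$ on $[0,t_*]$. Applying (5.5) again from $t_*$, we obtain for all times
$$G_+\lesssim\langle\alpha\rangle^4\ell I_0,\qquad U_+\lesssim\langle\alpha\rangle^8\ell^2I_0.$$
Consequently
$$\langle\alpha\rangle G_++\langle1/\alpha\rangle\langle\alpha\rangle^{-2}U_+\lesssim\varepsilon\ell^2.$$
For $c=1/5$ we have $\omega=w$ near every point with $r\ge\langle t\rangle$. For $c=21$ we have $\omega=v$ near every point with $r\le10\langle t\rangle$. Thus (5.3), and its analogue for $\gamma'$, give the result. ∎

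## 6. The main theorem and the asymptotic dynamics

Set $\mathcal C(\mathbf a)=QE^\infty(\mathbf a)-\mathcal QE^\infty(0)$.

**Theorem 6.1.** *Let $m\ge30$, and let $\gamma_0\in C^1$ satisfy (5.1) and (5.2) with $\varepsilon$ sufficiently small.*

1. *There is a unique global solution with $\gamma(0)=\gamma_0$ that satisfies (5.4). It obeys $\|\mathcal D(t)\|_{L^\infty}\lesssim\varepsilon\ell^2$ and (1.3). There is a profile $\gamma_\infty$ such that, for $t\ge1$,*
$$\big\|\gamma(t,\vartheta-\mathcal C(\mathbf a)\ln t,\mathbf a)-\gamma_\infty(\vartheta,\mathbf a)\big\|_{L^2\cap L^\infty}\lesssim\varepsilon t^{-1/2}\ell^{5/2}.\tag{6.1}$$
2. *For any $(\mathcal X_0,\mathcal V_0)$, all conclusions of Theorem 1.1 hold for the datum $\mu_0$ given by $\gamma_0=\mu_0\circ(\mathbf X,\mathbf V)$.*

**Remark 6.2.** This is [PWY, Theorem 6.1], with the rates $t^{-1/10}$ and $t^{-1/30}$ improved. Three points in the statement of its July 2022 version need correcting.

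- The convergence of the field is printed there with $\varepsilon^4$. It must be $\varepsilon^2$, since $\sup\langle\mathbf a\rangle^2|E^\infty|\ge\|\mu_0\|_{L^2}^2/4\pi$ and $t^2E$ vanishes at $t=0$.
- The shift in (6.1) is printed with the opposite sign in front of $QE^\infty(\mathbf a)$. Our sign is the one generated by the asymptotic Hamiltonian in [PWY, Section 6], and it agrees with the vacuum case [FOPW]. Formula (1.5) is the corresponding form of the trajectories.
- The last two bounds of (5.4) are printed as $2\varepsilon\ln^{2m}\langle t\rangle$. This requires an implicit constant, because $\ln\langle0\rangle<1$.

### 6.1. Proof of Theorems 1.1 and 6.1

By Lemma 5.2 we may assume (1.2). We consider the solution of (I) or (II) from Proposition 5.1.

*The field and the charge.* The first bound in (1.3) is Proposition 4.2. The second follows from (4.1), the bound on $\nabla\bar E$, and the identity $t^2E(t,t\mathbf a)=(t/\tau)^2\bar E(t,t\mathbf a/\tau)$. Integrating $\dot{\mathcal V}=\mathcal Q\tau^{-2}\bar E(t,0)$ twice gives (1.4).

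*Modified scattering.* Let $\sigma(t,\vartheta,\mathbf a)=\gamma(t,\vartheta-\mathcal C(\mathbf a)\ln t,\mathbf a)$ for $t\ge1$. Let $(y,w)$ be the corresponding point of $\mathcal P$, and let $Z=(J,K)=(\nabla_w\nu,-\nabla_y\nu)$ there. The equation for $\nu$ and Lemma 2.1 give
$$\partial_t\gamma=-\mathcal W\cdot K-QE\cdot J,\qquad\nabla_\vartheta\gamma=-d\mathbf a(Z).$$
Therefore
$$\partial_t\sigma=-\Big(\mathcal W+\tau QE-\frac{\mathcal C}t\Big)\cdot K-QE\cdot(J-\tau K)+\frac{\mathcal C}t\cdot\big(d\mathbf a(Z)-K\big).\tag{6.2}$$
Let $M$ be the initial weight of the characteristic through $(y,w)$. By Lemma 3.2,
$$|\sigma|\lesssim\varepsilon M^{-15},\qquad N+|K|+\ell^{-1}|J-\tau K|\lesssim\varepsilon M^4.$$

We claim that $a/P\lesssim M^3/\tau$. For $t\ge t_*$, Lemma 3.1 places $(y,w)$ in $\mathcal O_+$, so
$$\frac{\tau a}P\lesssim\frac\tau{\alpha r}\lesssim(1+t_*)\alpha+\alpha^{-2}\lesssim M.$$
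For $t\le t_*$, we have $r\lesssim r_0$, and (2.4) gives $\tau a/P\lesssim(1+t_*)\alpha\cdot r_0\alpha^2\lesssim M^3$. This proves the claim.

Lemmas 2.2(3) and 3.2 now give
$$|y/\tau-\mathbf a|\lesssim M^3\ell/\tau,\qquad|d\mathbf a(Z)-K|\lesssim\varepsilon M^7/\tau.$$
By (4.1), (1.4) and the Lipschitz bound on $E^\infty$, the first parenthesis in (6.2) is $O(M^3t^{-2}\ell^5)$. Hence $|\partial_t\sigma|\lesssim\varepsilon M^7t^{-2}\ell^5$, and
$$\big|\partial_t(\sigma|\sigma|)\big|\lesssim\varepsilon^2M^{-8}t^{-2}\ell^5.$$
The map from $(\vartheta,\mathbf a)$ to the initial point preserves volume, and $M^{-8}\in L^1\cap L^\infty(\mathcal P)$. So $\sigma|\sigma|$ converges in $L^1\cap L^\infty$ at the rate $\varepsilon^2t^{-1}\ell^5$. The inequality $|s-s'|^2\le2\big|s|s|-s'|s'|\big|$ for real $s,s'$ yields (6.1).

*The trajectories.* In the variables of (1.1), $\sigma=\mu(t,\mathbf Y,\mathbf W)$ with
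$$(\mathbf Y,\mathbf W)=(\mathcal X(t),\mathcal V_\infty)+(\mathbf X,\mathbf V)\big(\vartheta+t\mathbf a-\mathcal C(\mathbf a)\ln t,\ \mathbf a\big).$$
For fixed $(\vartheta,\mathbf a)$ we have $e=O(\ln t)$, $P=4ta^3/q+O(\ln t)$ and $r=at+O(\ln t)$. Inserting these in (2.5) and using (1.4) gives (1.5); the two terms $\mathcal QE^\infty(0)\ln t$ cancel. This proves Theorem 1.1 and part (2) of Theorem 6.1.

*End of part (1).* The moment and derivative bounds are Propositions 5.3 and 5.4. For uniqueness, consider any solution of (II) satisfying (5.4). By (2.4), $ta^3\lesssim ra^2+|\eta_t|$, and hence $\tau/r\lesssim a^2+\xi\langle\eta_t\rangle$.

Regard the weight $M'$ of Lemma 5.2 as a function of the arguments $(\vartheta,\mathbf a)$ of $\gamma$. Then $\tau/r+|\vartheta|+a\lesssim M'$ and $|\gamma|\lesssim\varepsilon\ell^{2m}(M')^{-15}$. It follows that
$$|E(t,0)|\lesssim\iint r^{-2}\gamma^2\,d\vartheta\,d\mathbf a\lesssim\varepsilon^2\tau^{-2}\ell^{4m}.$$
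Thus $|\mathcal W(0)|\le1$, and Proposition 5.1 applies. ∎
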